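# Short proofs of the Rubinstein–Zhao theorems on strategizing against learners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Zhao proved two main results about an optimizer who plays repeatedly against a learning algorithm. First, a mean-based bidder holds the optimizer to the Stackelberg utility in a full-information first-price auction, but not in a Bayesian one. Second, linear polytope swap regret makes a learner exploitable. We give short, self-contained proofs of both at full strength. The first follows from a potential function and an example with two bids. For the second, we read the exploiting game off the dual of the linear program that defines the regret. The only outside result needed is linear programming duality. The proofs also remove a hypothesis, give explicit constants, and show that the logarithmic gap for Bayesian auctions is tight.

## 1. Model

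We use the model of Rubinstein and Zhao [RZ].

**Games.** A Bayesian game has optimizer actions $i\in[M]$, learner actions $j\in[N]$, contexts $c\in[C]$ with probabilities $p_c$, and utilities $u_O(i,j,c)$ and $u_L(i,j,c)$. Only the learner sees the context before acting, so its pure strategies form the set $F=[N]^{[C]}$. For either utility we write $u(i,f)=\sum_c p_c\,u(i,f(c),c)$ and extend bilinearly to mixed strategies. The *Stackelberg utility* is
$$V=\max\{u_O(\alpha,f):\ \alpha\in\Delta([M]),\ f\in F\text{ is a best response to }\alpha\}.$$

The game is repeated for $T$ rounds, with simultaneous moves and a fresh independent context in each round. The optimizer may be randomized and adaptive. Its expected total utility is denoted $U$.

**First-price auctions.** Values and bids lie in $\{0,\varepsilon,\dots,(N-1)\varepsilon\}$, where $\varepsilon>0$ is a constant. The optimizer has value $v_O$, and the context is the learner's value $v$. The higher bidder wins and pays its bid. Ties go to the learner. The auction is *standard* if $v$ is fixed.

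**Mean-based learners** [BMSW]. Let $a_1,a_2,\dots$ be the optimizer's bids, and put $k_t(b)=\#\{s\le t:a_s\le b\}$. As in [RZ], this count includes round $t$. The cumulative utility of bid $b$ at value $v$ is
$$\sigma_t(b)=(v-b)\,k_t(b).$$
Call $b$ *plausible* for $v$ in round $t$ if $\sigma_t(b)\ge\sigma_t(b')-\gamma T$ for all $b'$. The learner is *$\gamma$-mean-based* if, given $a_1,\dots,a_t$ and its current value, it plays each implausible bid with probability at most $\gamma$. Its bid is then implausible with probability at most $\gamma N$.

**Polytope swap regret** [MMSS]. Suppose the optimizer plays $i_t$ and the learner plays $\beta_t\in\Delta(F)$ in round $t$. Write $r_t(f)=u_L(i_t,f)$ and $\beta_t(j,c)=\Pr_{f\sim\beta_t}[f(c)=j]$. The polytope swap regret is
$$R=\min_{\rho_1,\dots,\rho_T}\ \max_{\pi:F\to F}\ \sum_{t,f}\rho_t(f)\big(r_t(\pi(f))-r_t(f)\big),\tag{1}$$
where $\rho_t$ ranges over the distributions on $F$ with marginals $\beta_t(j,c)$.

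A learner is *reward-based* if $\beta_t$ is determined by the prior and the earlier reward vectors $(u_L(i_s,j,c))_{j,c}$, $s<t$.

## 2. Previous results and what is new

The first main result of [RZ] consists of (A) and (B) below, and the second is (C). These are their Theorems 3.1, 4.2 and 6.4.

- **(A)** In a standard first-price auction, if the learner has no external regret and is $\gamma$-mean-based with $\gamma N^2=o(1)$, then $U\le VT+o(T)$.
- **(B)** In some Bayesian first-price auction, the optimizer can obtain $U\ge\Omega(\log(N\varepsilon))\,VT$ against every $\gamma$-mean-based learner with $\gamma N=o(1)$.
- **(C)** Consider games with utilities in $[-1,1]$. If all $p_c=\Omega(1)$ and a reward-based learner incurs $R=\Omega(T)$, then it is *exploitable*. That is, in some game $G'$ with the same learner actions and prior, the optimizer can produce the same reward vectors and earn $V(G')T+\Omega(T)$.

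For one context, Deng, Schneider and Sivan [DSS] showed that sublinear swap regret prevents exploitation. Mansour, Mohri, Schneider and Sivan [MMSS] proved the converse and asked about the Bayesian case, which (C) answers.

Arunachaleswaran et al. [ACMMSS, Theorems 10 and 24] later obtained an analogue of (C) for general polytope games. They introduce a second notion, profile swap regret, show by a menu argument that it characterizes manipulability, and then relate it to polytope swap regret. We know of no other proofs of (A) or (B).

We prove the following.

**Theorem 1.** *In a standard first-price auction, against any $\gamma$-mean-based learner,*
$$U\le(1+\gamma/\varepsilon)\,VT+\gamma N v_O\,T.$$

Since $V\le v_O\le N\varepsilon$, this gives (A). It also shows that the no-external-regret hypothesis is unnecessary.

**Theorem 2.** *Let $N\ge3$, $T\ge4N$ and $\gamma\le\varepsilon/4$. Let $v_O=2\varepsilon$, and let $v$ be uniform on $\{\varepsilon,\dots,(N-1)\varepsilon\}$. Then $V=\varepsilon/(N-1)$. Against any $\gamma$-mean-based learner, bidding $0$ for $\lceil T/2\rceil$ rounds and $\varepsilon$ afterwards yields*
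$$U\ge\tfrac18(1-\gamma N)(\ln N)\,VT.$$

This gives (B). The conditions on $T$ and $\gamma$ follow from $\gamma N=o(1)$, as we check in Section 4.

**Theorem 3.** *Suppose a reward-based learner incurs polytope swap regret $R$ in a game with utilities in $[-1,1]$, and let $p=\min_c p_c>0$. There is a game $G'$ with utilities in $[-1,1]$, the same learner actions and prior, and $V(G')\le0$, in which the optimizer can produce the same reward vectors and earn at least $pR/4$.*

This gives (C). The table compares the proofs.

| | Proof in [RZ] | Proof here |
|---|---|---|
| (A) | Derandomize the optimizer, make it oblivious, rerun the learner on a longer horizon, apply the regret bound, and perturb an approximate best response | One potential function on the realized bids |
| (B) | The Xu–Ligett characterization of optimal commitment [XL], and a schedule of $\Theta(\log N)$ phases with different bid distributions | Two bids and two phases |
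| (C) | An exponential-size net of commitments, minimax over games, a case analysis, two auxiliary regrets, and a greedy coupling | Dualize (1) and truncate the solution |

Sections 3–5 contain the proofs. Section 6 gives two further results, which the proofs do not use.

**Units.** In the auction proofs we measure money in units of $\varepsilon$. Bids and values then lie in $\{0,\dots,n\}$ with $n=N-1$, and the slack in the definition of "plausible" becomes
$$\lambda=\gamma T/\varepsilon.$$

## 3. Standard auctions: proof of Theorem 1

We keep the optimizer's winning bids, replace its other bids by $0$, and add extra weight $\lambda$ on $0$. This modification is due to [RZ]. The new step is a direct proof that bidding $0$ is an exact best response to the resulting distribution.

**Lemma 4.** *Fix a value $v$ and bids $a_1,\dots,a_T$. Let $W$ be a set of rounds such that, in each round $t\in W$, some bid $b_t<a_t$ is plausible for $v$. Let $\alpha$ put mass $1/(T+\lambda)$ on $a_t$ for each $t\in W$, and all remaining mass on $0$. Then $0$ is a best response to $\alpha$ at value $v$.*

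*Proof.* Fix a bid $x$, and define
$$S_t(b)=(v-b)\big(\lambda+k_t(b)\big),\qquad \Phi_t=\max_{b\le x}S_t(b).$$
Then $\Phi_0=v\lambda$. Each round raises $\Phi$ by at most $v$, and a round with $a_t>x$ does not change it.

A round $t\in W$ with $a_t\le x$ does not raise $\Phi$ either. Indeed, for $b>b_t$, plausibility gives
$$S_t(b)-S_t(b_t)=\sigma_t(b)-\sigma_t(b_t)-\lambda(b-b_t)\le0.$$
So $\Phi_t$ is attained at some $b\le b_t<a_t$, and for that bid $S_t(b)=S_{t-1}(b)$.

Among the rounds with $a_t\le x$, let $w$ lie in $W$ and $\ell$ lie outside $W$. We have shown that
$$(v-x)(\lambda+\ell+w)=S_T(x)\le\Phi_T\le v(\lambda+\ell).$$
Put $L=T-|W|\ge\ell$. Adding $(v-x)(L-\ell)\le v(L-\ell)$ gives
$$(v-x)(\lambda+L+w)\le v(\lambda+L).$$
After division by $T+\lambda$, the two sides are the learner's utilities from bidding $x$ and $0$ against $\alpha$. ∎

*Proof of Theorem 1.* Fix any realization of the play. Let $B$ be the number of rounds in which the learner bids implausibly. Let $W$ consist of the remaining rounds that the optimizer wins. With $\alpha$ as in Lemma 4, the optimizer's total utility is at most
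$$\sum_{t\in W}(v_O-a_t)+v_OB=(T+\lambda)\,u_O(\alpha,0)+v_OB\le(T+\lambda)V+v_OB.$$
Take expectations and use $\mathbb E B\le\gamma NT$. ∎

## 4. Bayesian auctions: proof of Theorem 2

Letting a mean-based learner first win for free is an idea of [BMSW]. The prior in [RZ] is essentially a dyadic version of our uniform prior.

In our units, $v_O=2$ and $v$ is uniform on $\{1,\dots,n\}$. The optimizer earns $1$ when it bids $1$ and the learner bids $0$. In every other case it earns at most $0$.

**The Stackelberg utility.** Suppose the optimizer commits to a distribution with masses $\alpha_0$ and $\alpha_1$ on the bids $0$ and $1$. Bidding $0$ can be a best response at value $v$ only if $v\alpha_0\ge(v-1)(\alpha_0+\alpha_1)$, which gives
$$v\alpha_1\le\alpha_0+\alpha_1\le1.$$
If $m$ values bid $0$, then $m\alpha_1\le1$, because the largest of them is at least $m$. So the optimizer earns at most $m\alpha_1/n\le1/n$. Always bidding $1$ attains this bound, since $0$ is then a best response at value $1$. Thus $V=1/n$.

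**The repeated auction.** Let $T_0=\lceil T/2\rceil$. Consider value $v$ in round $t=T_0+s$, where $1\le s\le T/(4v)$. Every bid $b\ge1$ satisfies
$$\sigma_t(0)-\sigma_t(b)\ge vT_0-(v-1)(T_0+s)=T_0-(v-1)s>T/4\ge\lambda.$$
So only $0$ is plausible. Given value $v$, the optimizer therefore earns $1$ in this round with probability at least $1-\gamma N$. It never earns a negative amount. We may assume $\gamma N\le1$, and then
$$U\ge\frac{1-\gamma N}{n}\sum_{v=1}^n\Big\lfloor\frac T{4v}\Big\rfloor\ge\frac{1-\gamma N}{n}\sum_{v=1}^n\frac{T}{8v}\ge\frac{1-\gamma N}{8}(\ln N)\,VT.$$
The middle inequality uses $T\ge4N$. ∎

**The side conditions.** Suppose $\gamma N=o(1)$, as in (B). Then eventually $\gamma\le\varepsilon/4$ and $\gamma N<1/2$. If $\lambda<1$, then in round $1$ the only plausible bid at value $2$ is $a_1$, both for $a_1=0$ and for $a_1=1$. The learner does not see $a_1$, and it cannot play each of these two bids with probability above $1/2$. So a $\gamma$-mean-based learner exists only if $\lambda\ge1$. This means $T\ge\varepsilon/\gamma$, which eventually exceeds $4N$.

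## 5. Polytope swap regret: proof of Theorem 3

For one context, [MMSS] pay the optimizer in proportion to the learner's gain $r_t(\pi(f))-r_t(f)$ from a swap. A best response gains nothing by swapping, so the Stackelberg utility is at most $0$.

With several contexts, this gain need not be a sum of one term per context, so it need not be a legal utility. Duality supplies such a sum that lies below the gain from a randomized swap and still collects all of $R$.

**Step 1: dualize.** The maximum in (1) can be taken separately for each $f$. So $R$ is the value of the following linear program in variables $\rho_t(f)\ge0$ and $z_f\in\mathbb R$:
$$\begin{aligned}
\text{minimize }\ &\sum_f z_f\\
\text{subject to }\ & z_f\ge\sum_t\rho_t(f)\big(r_t(g)-r_t(f)\big)&&\text{for all }f,g\in F,\\
&\sum_{f:\,f(c)=j}\rho_t(f)=\beta_t(j,c)&&\text{for all }t,j,c.
\end{aligned}$$

Give the two families of constraints multipliers $q_f(g)\ge0$ and $y_t(j,c)\in\mathbb R$. The dual constraint for $z_f$ says that $q_f$ is a probability distribution on $F$. The dual constraint for $\rho_t(f)$ is
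$$\sum_c y_t(f(c),c)\le r_t(q_f)-r_t(f),\tag{2}$$
where $r_t(q_f)=\sum_g q_f(g)\,r_t(g)$. By strong duality, there are $q$ and $y$ satisfying these constraints with
$$\sum_{t,j,c}\beta_t(j,c)\,y_t(j,c)\ge R.\tag{3}$$

**Step 2: truncate.** We claim that $y$ can be chosen with $|y_t(j,c)|\le4$. The argument is the familiar one for bounding dual potentials in optimal transport.

Fix $t$, and note that the right side of (2) lies in $[-2,2]$. Adding constants $\kappa_c$ with $\sum_c\kappa_c=0$ to the vectors $y_t(\cdot,c)$ affects neither (2) nor (3). So we may assume that these $C$ vectors have the same maximum. Applying (2) to an $f$ that picks a maximizer in each context shows that this maximum is at most $2/C$.

Now raise every entry below $-4$ to $-4$. This preserves (3). It also preserves (2), because a left side containing a raised entry is at most $-4+(C-1)\cdot 2/C\le-2$. This proves the claim.

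**Step 3: read off the game.** Let $G'$ have optimizer actions $1,\dots,T$ and utilities
$$u'_L(t,j,c)=u_L(i_t,j,c),\qquad u'_O(t,j,c)=\frac{p}{4p_c}\,y_t(j,c)\in[-1,1].$$
If $f$ is a best response to $\alpha$ in $G'$, then averaging (2) over $t\sim\alpha$ gives
$$u'_O(\alpha,f)\le\frac p4\big(u'_L(\alpha,q_f)-u'_L(\alpha,f)\big)\le0.$$
Hence $V(G')\le0$.

Let the optimizer play action $t$ in round $t$. The learner sees the original reward vectors, so it again plays $\beta_1,\dots,\beta_T$. By (3), the optimizer earns
$$\sum_{t,j,c}p_c\,\beta_t(j,c)\,u'_O(t,j,c)=\frac p4\sum_{t,j,c}\beta_t(j,c)\,y_t(j,c)\ge\frac{pR}4.\qquad ∎$$

Some dependence on $p$ is unavoidable [RZ, §6.1].

## 6. Two further results

### The logarithmic gap is tight

**Proposition 5.** *In every Bayesian first-price auction, against any $\gamma$-mean-based learner,*
$$U\le(1+\ln N)(1+\gamma/\varepsilon)\,VT+\gamma Nv_OT.$$

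Together with Theorem 2, this shows that the largest possible ratio $U/(VT)$, as $T\to\infty$ and $\gamma\to0$, is $\Theta(\log N)$.

*Proof.* Work in units of $\varepsilon$ and put $h=v_O-1$. We may assume $h\ge1$, since otherwise the optimizer never profits. Let $Z(v)$ be the maximum of $u_O(\alpha,0)$ over distributions $\alpha$ on $\{0,\dots,v_O\}$ to which $0$ is a best response at value $v$.

Let $W_v$ be the set of rounds in which $a_t\le v_O$ and $a_t$ exceeds some bid plausible for $v$. Lemma 4 gives
$$\sum_{t\in W_v}(v_O-a_t)\le(T+\lambda)Z(v).$$
Let $v_t$ be the learner's value in round $t$. If the learner bids plausibly, the optimizer earns at most $(v_O-a_t)\mathbf 1[t\in W_{v_t}]$ in that round. Membership of $t$ in $W_v$ depends only on $a_1,\dots,a_t$, which are independent of $v_t$. Therefore
$$U\le(T+\lambda)\,\mathbb E Z(v)+\gamma Nv_OT.$$

It remains to bound $\mathbb EZ(v)$. If $\alpha$ has distribution function $A$, then $0$ is a best response at value $v$ exactly when
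$$v\,(A(x)-A(0))\le xA(x)\quad\text{for all }x.$$
This condition passes from $v$ to all smaller values. Given $z>0$, take the largest value with $Z\ge z$, if there is one, and commit to its maximizer. This earns at least $z$ against that value and all smaller ones, and at least $0$ against the rest. Hence
$$V\ge z\Pr[Z(v)\ge z].$$

Bidding $1$ with probability $1/n$ and $0$ otherwise makes $0$ a best response at every value, so $V\ge h/n$. Since $0\le Z\le h$, the standard equal-revenue calculation gives
$$\mathbb EZ(v)=\int_0^h\Pr[Z(v)\ge z]\,dz\le\frac hn+\int_{h/n}^h\frac Vz\,dz\le(1+\ln n)V.\qquad ∎$$

### The number of actions need not grow with $T$

The game $G'$ in [RZ] has $T$ optimizer actions. Rubinstein and Zhao show that $M$ actions need not suffice, already for $N=C=2$ [RZ, §6.2], and ask how many are needed. We give an upper bound, but do not determine the minimum.

**Proposition 6.** *Theorem 3 holds with at most $KM$ optimizer actions, where*
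$$K=\frac{(C(N-1))!}{((N-1)!)^C}.$$
*In particular, $K=1$ when $C=1$, and $K=2$ when $N=C=2$.*

*Proof.* Fix $q$ from Step 1. Identify $F$ with the vertex set of $P=\Delta([N])^C$, and identify $\beta_t$ with its vector of marginals in $P$. The affine functions on $P$ are exactly the maps $\beta\mapsto\langle\beta,y\rangle$. Constraint (2) says that the function given by $y_t$ lies below $E_{i_t}$, where $E_i$ is the lower convex envelope of the vertex values $u_L(i,q_f)-u_L(i,f)$.

The maximal regions on which $E_i$ is affine subdivide $P$ into full-dimensional polytopes with vertices in $F$. After dropping one coordinate per context, $P$ is a lattice polytope of dimension $d=C(N-1)$ and volume $((N-1)!)^{-C}$. Each region contains a full-dimensional lattice simplex, so it has volume at least $1/d!$. Hence there are at most $K$ regions for each $i$.

For each region, fix a vector $y$ representing $E_i$ there. Replace $y_t$ by the vector of a region of $E_{i_t}$ that contains $\beta_t$. This preserves (2) by convexity. It preserves (3) because $\langle\beta_t,y_t\rangle$ now equals its upper bound $E_{i_t}(\beta_t)$.

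There are now at most $KM$ distinct pairs $(i_t,y_t)$, and Step 2 does not increase this number. Rounds with the same pair define identical actions of $G'$, which we merge. ∎

## References

[ACMMSS] E. R. Arunachaleswaran, N. Collina, Y. Mansour, M. Mohri, J. Schneider and B. Sivan. Swap regret and correlated equilibria beyond normal-form games. arXiv:2502.20229, 2025.

[BMSW] M. Braverman, J. Mao, J. Schneider and S. M. Weinberg. Selling to a no-regret buyer. *EC*, 2018.

[DSS] Y. Deng, J. Schneider and B. Sivan. Strategizing against no-regret learners. *NeurIPS*, 2019. arXiv:1909.13861.

[MMSS] Y. Mansour, M. Mohri, J. Schneider and B. Sivan. Strategizing against learners in Bayesian games. *COLT*, 2022. arXiv:2205.08562.

[RZ] A. Rubinstein and J. Zhao. Strategizing against no-regret learners in first-price auctions. arXiv:2402.08637, 2024.

[XL] Y. Xu and K. Ligett. Commitment in first-price auctions. *Economic Theory* 66, 2018.
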